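\documentclass{scrartcl}
\usepackage[margin=2.5cm,bottom=1cm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}

\begin{document}
\title{Brownian motion with restricted $L_2$-norm:\\ an elementary proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada, Lifshits, and Schickentanz showed that a Brownian motion whose $L_2$-norm is forced to be small over a long time interval turns into an Ornstein--Uhlenbeck process. We give a short, elementary proof, based on the fact that the starting point only adds an independent summand to the squared norm.
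\end{abstract}

\section{Introduction and main results}

This note deals with Brownian motion conditioned on a rare event. The subject goes back to Doob~\cite{Doob57}, who kept the path positive, and to Knight~\cite{Kni69}, who kept its $L_\infty$-norm below a fixed level. The counterpart of Knight's result for the $L_2$-norm is due to Aurzada, Lifshits, and Schickentanz~\cite{ALS}.

To state it, let $W$ be the canonical process on $\CC([0,\infty))$, let $(\FF_t)_{t\ge0}$ be its natural filtration, and let $\p_x$ be the law of Brownian motion started at $x\in\R$. Put
$$
   I_T:=\int_0^T W_s^2\,\D s,\qquad T\ge 0.
$$
Given $\theta>0$, we write $\p_x^\ast$ for the law of the Ornstein--Uhlenbeck process defined by
\begin{equation}\label{eqn:OU}
   X_0=x,\qquad \D X_t=\D B_t-\frac{1}{2\theta}X_t\,\D t,\quad t\ge0,
\end{equation}
with a standard Brownian motion $B$.

\begin{thm}[{\cite[Theorem~2]{ALS}}]\label{thmALS}
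For all $\theta>0$ and $x\in\R$, the measures $\p_x(\,\cdot\mid I_T\le\theta T)$ tend to $\p_x^\ast$ weakly on $\CC([0,\infty))$ as $T\to\infty$.
\end{thm}

Our purpose is to give a simple proof of this theorem. The argument yields the following slightly stronger statement at no extra cost.

\begin{thm}\label{thmMain}
Let $\theta>0$, $x\in\R$, and let $y_T>0$ satisfy $y_T/T\to\theta$ as $T\to\infty$. Then, for every $t>0$,
$$
   \lim_{T\to\infty}\ \sup_{D\in\FF_t}\big|\p_x(D\mid I_T\le y_T)-\p_x^\ast(D)\big|=0.
$$
Moreover, $\p_x(\,\cdot\mid I_T\le y_T)$ tends to $\p_x^\ast$ weakly on $\CC([0,\infty))$.
\end{thm}

Let us review the earlier proofs. All of them rest on sharp asymptotics of the \emph{non-centered} small deviation probabilities $\p_z(I_T\le y)$, and this is where the difficulty lies. In~\cite{ALS}, the asymptotics are extracted from a theorem of Li and Linde~\cite{LL93} on shifted balls in Hilbert space, using the Karhunen--Lo\`eve expansion. Theorem~\ref{thmALS} is then deduced from a result on killed Brownian motion. Remark~10 of~\cite{ALS} sketches a shortcut via Girsanov's theorem, due to an anonymous referee and modeled on~\cite{RVY06}, which still needs the same asymptotics. Aurzada, Dutta, and Wiegand~\cite{ADW} carry out this shortcut for Brownian motion with drift. They obtain the asymptotics from a saddle-point analysis of the Bromwich integral, following the treatment of the Ornstein--Uhlenbeck process by Aurzada, Lifshits, and Wiegand~\cite{ALW}. Schmidt~\cite{Sch} covers a broad class of confining potentials and proves convergence in total variation on finite time intervals. His tool is a local limit theorem, derived from the spectral theory of complex Schr\"odinger operators.

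\medskip
The present proof needs no separate asymptotic analysis of the non-centered problem. Under $\p_z$, the variable $I_T$ is distributed as its centered version plus an independent variable $J\ge0$. In the centered case, the binomial series shows that lowering the level $y_T$ by $u$ multiplies the probability by approximately $\e^{-u/(8\theta^2)}$. Taking $u=J$, we see that the starting point contributes just one value of the Laplace transform of $J$, and this value is explicit. The referee's Girsanov argument then finishes the proof.

The individual ingredients are classical. The centered distribution and its asymptotics go back to Cameron and Martin~\cite{CM44}; see~\cite{BPY01} for series expansions of the kind used below. The existence of $J$ is an instance of the additivity of squared Bessel processes, due to Shiga and Watanabe~\cite{SW73}, see also~\cite{PY82}. Averaging a ratio limit over an independent variable is familiar from Breiman's lemma~\cite{Bre65}. What appears to be new is their combination for the conditioning problem. We prove all the steps, using only textbook facts and the Cameron--Martin formula \cite[formula~1.1.9.3]{BS96}:
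\begin{equation}\label{eqn:CM}
   \E_z\,\e^{-w^2I_T/2}=\frac{1}{\sqrt{\cosh(wT)}}\,\exp\Big(-\frac{z^2}{2}\,w\tanh(wT)\Big),\qquad z\in\R,\quad w,T>0.
\end{equation}

\medskip
The note is organized as follows. Section~\ref{sec:small} establishes the required limit for ratios of small deviation probabilities. Theorem~\ref{thmMain} is derived from it in Section~\ref{sec:proof}, and Section~\ref{sec:ext} comments on the scope of the method.

\section{Ratios of small deviation probabilities of $I_T$}\label{sec:small}

Throughout, $y_T$ is as in Theorem~\ref{thmMain}, and
$$
   \gamma:=\frac1{2\theta},\qquad \lambda:=\frac{\gamma^2}{2}=\frac1{8\theta^2},\qquad F_T(y):=\p_0(I_T\le y),\quad y\in\R.
$$

\subsection{The centered case}

\begin{lem}\label{lem:centered}
We have $F_T(y)>0$ for $T,y>0$, and
$$
   \varepsilon_T:=\sup_{u\ge0}\left|\frac{F_T(y_T-u)}{F_T(y_T)}-\e^{-\lambda u}\right|\to0,\qquad T\to\infty.
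$$
\end{lem}

\begin{proof}
Let $H(a):=\p(|N|\ge a)$ with $N$ standard normal. Recall that the first passage time $\tau_b$ of a standard Brownian motion at $b>0$ satisfies $\E\,\e^{-w^2\tau_b/2}=\e^{-bw}$ and $\p(\tau_b\le y)=H(b/\sqrt y)$. By~\eqref{eqn:CM} and the binomial series,
$$
   \E_0\,\e^{-w^2I_T/2}=\frac{\sqrt2\,\e^{-wT/2}}{\sqrt{1+\e^{-2wT}}}
   =\sqrt2\,\sum_{k=0}^\infty\binom{-1/2}{k}\e^{-(4k+1)Tw/2},\qquad w>0.
$$
Once the negative terms are moved to the left, both sides are finite Laplace transforms of positive measures, evaluated at $w^2/2$. Hence we may invert term by term:
\begin{equation}\label{eqn:series}
   F_T(y)=\sqrt2\,\sum_{k=0}^\infty\binom{-1/2}{k}H\big((4k+1)a\big),\qquad a:=\frac{T}{2\sqrt y},\quad y>0.
\end{equation}
The terms alternate in sign and decrease in modulus, so
$$
   0<H(a)-\tfrac12H(5a)\le F_T(y)/\sqrt2\le H(a).
$$
Since $H(a)\sim\sqrt{2/\pi}\,a^{-1}\e^{-a^2/2}$, it follows that $F_T(y)\sim\frac{2}{\sqrt\pi}\,a^{-1}\e^{-a^2/2}$ as $a\to\infty$. For fixed $u\ge0$, this gives
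$$
   \frac{F_T(y_T-u)}{F_T(y_T)}\sim\sqrt{1-\frac{u}{y_T}}\;\exp\left(-\frac{T^2u}{8y_T(y_T-u)}\right)\to\e^{-\lambda u}.
$$
The left-hand side is non-negative and non-increasing in $u$, and the limit is continuous and vanishes at infinity. Therefore the convergence is uniform on $[0,\infty)$, by P\'olya's theorem.
\end{proof}

\subsection{Arbitrary starting points}

\begin{lem}\label{lem:add}
For all $z\in\R$ and $T>0$, there is a random variable $J=J_{z,T}\ge0$ such that
\begin{equation}\label{eqn:J}
   \E\,\e^{-w^2J/2}=\exp\Big(-\frac{z^2}{2}\,w\tanh(wT)\Big),\qquad w>0.
\end{equation}
It satisfies $\p_z(I_T\le y)=\E\,F_T(y-J)$ for all $y\in\R$.
\end{lem}

\begin{proof}
Put $s:=w^2/2$ and $r_j:=(j-1/2)^2\pi^2/(2T^2)$. By the partial fraction expansion $\tanh v=\sum_{j\ge1}2v/\big(v^2+(j-1/2)^2\pi^2\big)$, the right-hand side of~\eqref{eqn:J} equals
$$
   \prod_{j=1}^\infty\exp\Big(-\frac{z^2}{T}\cdot\frac{s}{s+r_j}\Big).
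$$
The $j$-th factor is the Laplace transform at $s$ of a sum of Poisson$(z^2/T)$ many independent exponential variables of rate $r_j$. Take these sums independent and let $J$ be their total, which is finite almost surely because $\sum_j 1/r_j<\infty$. This proves~\eqref{eqn:J}. Now~\eqref{eqn:CM} reads $\E_z\,\e^{-sI_T}=\E_0\,\e^{-sI_T}\cdot\E\,\e^{-sJ}$, and the second claim follows from the uniqueness of Laplace transforms.
\end{proof}

Together, the two lemmas give all the information on $I_T$ that we need.

\begin{prop}\label{prop:ratio}
For all $z\in\R$ and $u\ge0$, the ratio $\p_z(I_T\le y_T-u)/F_T(y_T)$ lies in $[0,1]$ and tends to $\exp(-\lambda u-\gamma z^2/2)$ as $T\to\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:add}, the ratio is the expectation of $F_T(y_T-u-J)/F_T(y_T)\in[0,1]$. By Lemma~\ref{lem:centered}, it thus differs by at most $\varepsilon_T$ from
$$
   \E\,\e^{-\lambda(u+J)}=\exp\Big(-\lambda u-\frac{z^2}{2}\,\gamma\tanh(\gamma T)\Big),
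$$
where we used~\eqref{eqn:J} with $w=\gamma$. It remains to note that $\tanh(\gamma T)\to1$.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}}\label{sec:proof}

\textit{Step 1: Convergence of the densities.} Fix $t>0$. For $T>t$, the Markov property gives
$$
   \rho_T:=\frac{\p_x(I_T\le y_T\mid\FF_t)}{F_{T-t}(y_T)}
   =\left.\frac{\p_z(I_{T-t}\le y_T-u)}{F_{T-t}(y_T)}\right|_{z=W_t,\ u=I_t}.
$$
Since $y_T/(T-t)\to\theta$, Proposition~\ref{prop:ratio} applies with time horizon $T-t$. It shows that $0\le\rho_T\le1$ and that
$$
   \rho_T\to\rho:=\exp\big(-\lambda I_t-\gamma W_t^2/2\big)
$$
pointwise, hence in $L_1(\p_x)$. In particular, $\E_x\rho_T\to\E_x\rho>0$. On $\FF_t$, the measure $\p_x(\,\cdot\mid I_T\le y_T)$ has the density $\rho_T/\E_x\rho_T$ with respect to $\p_x$, and this density converges in $L_1(\p_x)$ to $\rho/\E_x\rho$.

\medskip
\textit{Step 2: Identification of the limit.} By It\^o's formula,
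\begin{equation}\label{eqn:M}
   M_s:=\exp\Big(-\gamma\int_0^sW_r\,\D W_r-\frac{\gamma^2}{2}I_s\Big)
   =\exp\Big(\frac{\gamma}{2}\,(s+x^2-W_s^2)-\lambda I_s\Big).
\end{equation}
This local martingale is bounded on $[0,t]$, so $\E_xM_t=1$. As $M_t$ is a constant multiple of $\rho$, we get $\rho/\E_x\rho=M_t$. By Girsanov's theorem, $W$ solves the linear equation~\eqref{eqn:OU} on $[0,t]$ under $M_t\,\D\p_x$. This measure therefore agrees with $\p_x^\ast$ on $\FF_t$, which proves the first assertion.

\medskip
\textit{Step 3: Weak convergence.} Equip $\CC([0,\infty))$ with the usual metric $\sum_{n\ge1}2^{-n}\min(1,\sup_{[0,n]}|f-g|)$. Stopping a path at time $n$ moves it by at most $2^{-n}$. So every bounded Lipschitz functional is a uniform limit of bounded functionals, each of which is measurable with respect to some $\FF_n$. By the first assertion, its expectations converge to the one under $\p_x^\ast$. This proves the second assertion, and Theorem~\ref{thmALS} is the case $y_T=\theta T$. \hfill\qed

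\begin{rem}
The change of measure in Step~2, which does not use Section~\ref{sec:small}, also gives the standard proof of~\eqref{eqn:CM}. Indeed, \eqref{eqn:M} with $\gamma=w$ and $x=z$ yields $\E_z\,\e^{-w^2I_T/2}=\e^{-w(T+z^2)/2}\,\E\,\e^{wY^2/2}$, where $Y$ is normal with mean $z\e^{-wT}$ and variance $(1-\e^{-2wT})/(2w)$. Evaluating this Gaussian integral gives~\eqref{eqn:CM}.
\end{rem}

\section{Remarks on the scope of the method}\label{sec:ext}

\paragraph{Higher dimensions.} Let $W$ be a Brownian motion in $\R^d$ and $I_T=\int_0^T|W_s|^2\,\D s$. Then~\eqref{eqn:CM} holds with $\cosh(wT)^d$ and $|z|^2$ in place of $\cosh(wT)$ and $z^2$, so Lemma~\ref{lem:add} is unaffected. The series~\eqref{eqn:series} becomes
$$
   F_T(y)=2^{d/2}\sum_{k=0}^\infty\binom{-d/2}{k}H\big((4k+d)a\big).
$$
Its first term again dominates as $a\to\infty$, because the coefficients grow at most polynomially and $H(b)\le\e^{-(b^2-c^2)/2}H(c)$ for $b\ge c\ge0$. The rest of the proof goes through with $\gamma=d/(2\theta)$ and $\lambda=\gamma^2/2$. The limit is the Ornstein--Uhlenbeck process with drift $-\gamma X_t$, in agreement with~\cite{Sch}.

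\paragraph{Other potentials.} Both lemmas of Section~\ref{sec:small} rely on the potential being quadratic. Our argument therefore does not replace the spectral approach of~\cite{Sch}, which settles Conjecture~12 of~\cite{ALS} on the functionals $\int_0^TQ(W_s)\,\D s$ for a broad class of potentials~$Q$.

\end{document}
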